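\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\cN{\mathcal N}
\DeclareMathOperator{\Todd}{Todd}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\Log}{Log}

\begin{document}
\title{Todd genera of complex GKM manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{GKM manifold, complex manifold, Todd genus, Moishezon manifold}
\subjclass[2020]{Primary 32M05, Secondary 32J18, 57S12, 14M25}

\begin{abstract}
We determine the Todd genera of compact complex manifolds with a holomorphic torus action of GKM type. If the complexity is at most two, then the Todd genus is zero or one, and in the latter case the manifold is Moishezon and rational. In every complexity at least three, all non-negative integers occur. We also construct a simply connected example of complexity three which has no odd degree rational cohomology and is not Moishezon.
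\end{abstract}
\maketitle

\section{Introduction}

A \emph{complex GKM manifold} is a compact connected complex manifold $X$ with an effective action of a compact torus $T$ by biholomorphisms, such that there is a fixed point and the weights at every fixed point are non-zero and pairwise linearly independent. As in \cite{GZ}, no condition is put on the cohomology. The number $\dim_\C X-\dim T$ is the \emph{complexity}. Compact smooth toric varieties and flag varieties are the basic examples.

In complexity zero these are the complex torus manifolds. H.~Ishida and M.~Masuda \cite{IM} proved that such a manifold has Todd genus one if its odd degree cohomology vanishes, and Ishida and Y.~Karshon \cite{IK} proved that it is always a toric variety. Either result settles a problem of Buchstaber and Panov \cite[Problem 5.23]{BP}. Both depend on integrability, since an almost complex torus manifold can have any positive Todd genus \cite[Theorem 5.1]{Mas}.

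In positive complexity there is no dense orbit, and one may ask how far integrability still controls the Todd genus and forces algebraicity. Our main theorem shows that the control persists up to complexity two and no further.

\begin{theo}\label{theo:main}
The set of Todd genera of complex GKM manifolds of complexity $c$ is
\[
\{1\}\ \text{ for } c=0,\qquad \{0,1\}\ \text{ for } c=1,2,\qquad \Z_{\ge0}\ \text{ for } c\ge 3.
\]
\end{theo}

It rests on the following two theorems. We call $X$ \emph{rational} if it is bimeromorphic to a projective space.

\begin{theo}\label{theo:rigid}
A complex GKM manifold of complexity at most two with non-zero Todd genus is Moishezon and rational. In particular, its Todd genus is one.
\end{theo}

\begin{theo}\label{theo:flex}
For every $k\ge1$ there is a simply connected complex GKM manifold of complexity three which has Todd genus $k$ and is not Moishezon. For $k=1$ it can be chosen with vanishing odd degree rational cohomology.
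\end{theo}

\begin{rema}
The vanishing of odd degree cohomology is often made part of the definition of a GKM manifold. By the last assertion, Theorem~\ref{theo:rigid} is sharp under that definition too. We do not decide whether this vanishing forces Todd genus one in higher complexity. Our examples have complex dimension $40$, a number we have not tried to reduce.
\end{rema}

The examples come from a surgery. We construct a rational variety containing a cycle of toric strata whose monodromy has two real eigenvalues greater than one. This needs an integral matrix of size three, which explains the threshold. When the cycle is removed, the resulting end can be completed by a Levi-flat hypersurface, along which the complex structure agrees with a toric model to infinite order. Two such ends can then be glued.

In Section~\ref{sec:curves} we compactify one-parameter families of orbits, and in Section~\ref{sec:rigid} we prove Theorem~\ref{theo:rigid}. Sections~\ref{sec:geod} and~\ref{sec:fans} contain the combinatorial part of the surgery and Section~\ref{sec:glue} the analytic part. Theorems~\ref{theo:flex} and~\ref{theo:main} are proved in Section~\ref{sec:proofs}. Cohomology is taken with rational coefficients.

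The closest earlier results are \cite{IM}, \cite{IK} and Ishida's classification of maximal torus actions \cite{Ish}, all of which concern actions whose complexification has a dense orbit. Section~\ref{sec:curves} develops the use of charts and invariant spheres in \cite{IK}. The description of a non-toric blow-up by a piecewise linear map is taken from \cite{GHK}, and quotients of infinite fans go back to \cite{Mum,Tsu}. Different gluing constructions, with ideas related to ours, appear in \cite{KU} (Levi-flat necks) and \cite{MV} (complex structures agreeing to infinite order).

\section{Curves of orbits}\label{sec:curves}

In this section and the next, $X$ is a complex GKM manifold of complex dimension $n$ and $r=\dim T$. The action extends to a holomorphic action of $G=(\C^*)^r$. Fix $\xi\in\Lie T$ on which no weight vanishes, and call a fixed point a \emph{source} if all its weights are positive on $\xi$. The holomorphic Lefschetz formula gives (\cite{Kos})
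\begin{equation}\label{eq:todd}
\Todd(X)=\text{the number of sources}.
\end{equation}

Let $q$ be a fixed point with weights $\alpha_1,\dots,\alpha_n$. There is a $T$-equivariant biholomorphism from a polydisc $P\subset T_qX$ onto a neighborhood of $q$. For every $z$ the set $\{g\in G\mid gz\in P\}$ is connected or empty. Hence this chart extends to a $G$-equivariant local biholomorphism
\[
\varphi_q\colon W_q:=G\cdot P\to X.
\]
A point lies in $W_q$ if the weights of its non-zero coordinates lie in an open half-space. If $q$ is a source, then $W_q=T_qX$ and $\varphi_q$ is injective; its image is the \emph{basin} of $q$. Different sources have disjoint basins.

By the GKM condition, the component through $q$ of the fixed point set of $\ker\alpha_i$ is a compact curve. It is an invariant $\C P^1$ joining $q$ to a second fixed point, where it has weight $-\alpha_i$.

\begin{prop}\label{prop:arc}
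Let $p$ be a source and $\gamma$ a germ at $t=0$ of a meromorphic function with values in $T_pX$. There is a toric variety for $G\times\C^*$, proper over the $t$-line $\C$, such that the map $(g,t)\mapsto g\varphi_p(\gamma(t))$ extends holomorphically to its part over a disc $|t|<\varepsilon$.
\end{prop}

For a fixed point $q$ and a meromorphic germ $z=(z_1,\dots,z_n)$ with values in $T_qX$, put
\[
\Pi(q,z)=\{\eta\in\Lie T\mid \alpha_i(\eta)+\ord z_i\ge0\text{ for all } i\},
\]
where $\ord 0=\infty$. If $\eta$ is an interior point, then $|t|^\eta z(t)\to0$, so $z(t)\in W_q$ for small $t\ne0$. We call $(q,z)$ a \emph{tile} if $\Pi(q,z)$ has an interior point and $\varphi_q(z(t))=\varphi_p(\gamma(t))$ for small $t\neq0$.

\begin{lemm}\label{lemm:tile}
The polyhedra of different tiles have disjoint interiors. Every facet of such a polyhedron is a facet of a second one.
\end{lemm}

\begin{proof}
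If $\eta$ is interior to $\Pi(q,z)$, then $|t|^\eta\varphi_p(\gamma(t))$ tends to $q$. This determines $q$, and also $z$ because $\varphi_q$ is injective on $P$.

Let $\eta$ be a rational point in the relative interior of a facet $E$ of $\Pi(q,z)$. By the GKM condition exactly one inequality, say the first, is an equality at $\eta$. Choose $d>0$ with $d\eta$ integral. Then $s^{d\eta}z(s^d)$ is holomorphic at $s=0$, and its value is a non-zero point of the first axis. The image of this point lies on the invariant sphere, so it is also the image of a point of the corresponding axis at the other fixed point $q'$. Therefore
\[
s^{d\eta}\varphi_p(\gamma(s^d))=\varphi_{q'}(\zeta(s))
\]
for a holomorphic germ $\zeta$ with $\zeta_1(0)\ne0$ and $\zeta_i(0)=0$ for $i>1$.

If $\omega^d=1$, then $\omega^{d\eta}$ fixes $\zeta(0)$, since $\alpha_1(\eta)\in\Z$. Uniqueness of lifts gives $\zeta(\omega s)=\omega^{d\eta}\zeta(s)$. Hence $z'=s^{-d\eta}\zeta(s)$ is a function of $t=s^d$. The pair $(q',z')$ is a tile, and near $\eta$ its polyhedron is the half-space on the other side of $E$.

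Let $E'$ be its facet through $\eta$. If a relative boundary point of $E'$ were in the relative interior of $E$, there would be a rational one. The construction at that point would give a different tile overlapping $(q',z')$, which is impossible. Thus $E\subset E'$, and $E=E'$ by symmetry.
\end{proof}

\begin{lemm}\label{lemm:finite}
Let $\mathcal P$ be a family of $r$-dimensional convex polyhedra in $\R^r$ with disjoint interiors, whose facets lie in a locally finite family of hyperplanes with finitely many directions. Suppose that no member has two parallel facets, that every facet belongs to two members, and that some member has an $r$-dimensional recession cone. Then $\mathcal P$ is finite and covers $\R^r$.
\end{lemm}

\begin{proof}
The members are unions of chambers. So $\mathcal P$ is locally finite, and it covers $\R^r$ because every facet can be crossed.

Suppose that $\Pi$ has an $r$-dimensional recession cone. A facet of this cone is the recession cone of a facet $E$ of $\Pi$. The other member containing $E$ has no second facet parallel to $E$, so its recession cone is $r$-dimensional and adjacent to that of $\Pi$. Only finitely many recession cones are possible. Hence the $r$-dimensional ones cover $\R^r$.

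We now use induction on $r$, the case $r=0$ being trivial. For $\eta\ne0$, the members whose recession cone contains $\eta$ project to a family in $\R^r/\R\eta$ satisfying all the hypotheses. They are therefore finite in number, and they cover an open cone around $\eta$ outside a bounded set. By compactness of the sphere, finitely many members cover the complement of a bounded set. Local finiteness completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:arc}]
The facets of the tiles lie in hyperplanes $\alpha(\eta)=j$, with $\alpha$ a weight and $j\in\Z$. No tile has two parallel facets, and the tile $(p,\gamma)$ has an $r$-dimensional recession cone. By the two lemmas, finitely many tiles cover $\Lie T$.

Take a fan with support $\Lie T\times\R_{\ge0}$ refining the closed cones over the polyhedra $\Pi(q,z)\times\{1\}$. On a chart belonging to $(q,z)$, the function $gz(t)$ is holomorphic near $t=0$. At a point over $t=0$, its non-zero coordinates correspond to inequalities which are equalities at a common point of $\Pi(q,z)$. Their weights lie in an open half-space, because $\Pi(q,z)$ has an interior point. So the value lies in $W_q$. The maps $\varphi_q(gz(t))$ thus give the extension near the fiber over $0$, and hence over a disc by properness.
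\end{proof}

\section{Proof of Theorem~\ref{theo:rigid}}\label{sec:rigid}

The following lemma holds in every complexity.

\begin{lemm}\label{lemm:moish}
If $X$ is Moishezon and $p$ is a source, then $\varphi_p$ is birational. In particular, $X$ is rational, the basin of $p$ is dense, and $\Todd(X)=1$.
\end{lemm}

\begin{proof}
The Hodge decomposition holds on $X$. Hence holomorphic $1$-forms are $T$-invariant, so they vanish near $p$, and $H^1(X,\mathcal O)=0$. It follows that $T$ preserves the class of a big line bundle and acts diagonalizably on the linear systems of its powers. Thus there is a bimeromorphic map from $X$ to a projective variety whose coordinates are meromorphic eigenfunctions of $T$.

A holomorphic eigenfunction near $0\in T_pX$ is a polynomial, since all weights are positive on $\xi$. So a meromorphic eigenfunction is rational on $T_pX$. Therefore $\varphi_p$ is a generically injective rational map, that is, birational. The last assertion follows from \eqref{eq:todd}.
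\end{proof}

We recall two facts on a smooth holomorphic model $a\colon X'\to B$, with connected fibers, of the algebraic reduction of a compact connected complex manifold.

\begin{theo}[\cite{FF}, {\cite[Theorem 12.1]{Uen}}]\label{theo:red}
Only finitely many prime divisors of $X'$ dominate $B$. For any divisor $D$ on $X'$, the Iitaka dimension of $D|_F$ is at most zero for a very general fiber $F$.
\end{theo}

\begin{proof}[Proof of Theorem~\ref{theo:rigid}]
By \eqref{eq:todd} there is a source $p$. Identify its basin with $\C^n$. As the action is effective, we can write $(\C^*)^n=G\times(\C^*)^c$. Let $f$ be a coordinate of the second factor. Since $c\le2$, a level set of $f$ is a single orbit or a family of orbits parametrized by $\C^*$. By Proposition~\ref{prop:arc}, its inclusion into $X$ extends meromorphically to a compactification. Its closure is therefore a prime divisor of $X$.

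Choose $X'$ as a modification of $X$ on which the preimage of the set of points with infinite stabilizer in $G$ is a divisor $D$. If $df$ did not vanish on the fibers of $a$ at a general point of $(\C^*)^n$, then infinitely many of the above divisors would dominate $B$. So the fiber $F$ through a very general point $x\in(\C^*)^n$ lies in $Gx$ near $x$.

By Proposition~\ref{prop:arc} for constant $\gamma$, the closure of $Gx$ is the equivariant image of a compact toric variety. It is analytic, so it contains the image of $F$, and its points outside $Gx$ have infinite stabilizer. Hence the coordinates of $G$ define meromorphic functions on $F$ which have poles only on $D$ and separate general points. Thus $D|_F$ has Iitaka dimension $\dim F$, and $F$ is a point by Theorem~\ref{theo:red}. So $X$ is Moishezon, and Lemma~\ref{lemm:moish} applies.
\end{proof}

\section{A closed geodesic}\label{sec:geod}

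We turn to the construction. Words such as disjoint, compact and neighborhood, when applied to cones, refer to their intersections with a sphere. On $N=\Z^3$ put
\begin{gather*}
\rho(a,b,c)=(c,a,b),\qquad m(a,b,c)=6c-5b,\qquad v=(1,0,0),\\
\theta(x)=x-\min(0,m(x))\,v,\qquad Rx=\rho x-m(\rho x)\,v,\qquad A=R^3.
\end{gather*}
Thus $R(a,b,c)=(5a-6b+c,a,b)$. Its characteristic polynomial $t^3-5t^2+6t-1$ is irreducible and has the roots
\[
\lambda_0=1.554\ldots,\qquad \lambda_1=3.246\ldots,\qquad \lambda_2=0.198\ldots .
\]
The linear forms $x_i=a+(\lambda_i-5)b+c/\lambda_i$ satisfy $x_i\circ R=\lambda_ix_i$. Their value at $-(t,6,5)$ is $19\lambda_i-5\lambda_i^2-t$. Put $t_0=19\lambda_2-5\lambda_2^2=3.567\ldots$ and
\[
o=-(t_0,6,5),\qquad u=-(4,6,5),\qquad u'=(8,6,5).
\]
Let $\Gamma$ be the triangle with sides $\Gamma_i=\rho^i\pos(\rho^{-1}o,o)$, and let $S=\pos(u,v)\cup\pos(v,u')\subset\ker m$.

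\begin{lemm}\label{lemm:num}
\begin{enumerate}
\item We have $o\in\pos(u,v)$, $x_2(o)=0$ and $m(\rho^{-1}o)>0>m(\rho o)$. The forms $x_0$ and $x_1$ are positive on $\pos(u,v)$.
\item The six arcs $\pm\rho^iS$ are disjoint and meet $\pm\Gamma$ only in vertices.
\item The cones $R^j\pos(u,v)$, $j\in\Z$, are disjoint.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) is immediate from the formulas. For (2), the arcs $S$ and $-S$ are disjoint and omit the rays $\pm(t,6,5)$ with $4<t<8$. The plane $\ker m$ meets $\rho^{\pm1}\ker m$ at $t=25/6$ and $t=36/5$, and it meets the side of $\Gamma$ opposite to $o$ at $t\approx7.35$.

For (3), the sequence $s_j=m(R^jx)$ begins with $0,-5,-19$ for $x=v$ and with $0,-16,-79$ for $x=u$. It satisfies
\[
s_{j+3}-3s_{j+2}=2(s_{j+2}-3s_{j+1})+s_j .
\]
By induction $s_{j+1}\le3s_j$, so $s_j<0$ for $j\ge1$.
\end{proof}

Consider the universal covering of a small neighborhood of $\Gamma\cup\bigcup_i\rho^i\pos(u,v)$. Define a piecewise linear map $\dev$ on it by $R^i\rho^{-i}$ along $\Gamma_i$ and by $R^i\theta\rho^{-i}$ near $\rho^i\pos(u,v)$, for $i\in\Z$. By Lemma~\ref{lemm:num}, these formulas agree and $\dev$ is an embedding into $\{x_0,x_1>0\}$. It turns the deck transformation into $A$, and it maps the lift of $\Gamma$ onto the quadrant $\{x_2=0,\ x_0,x_1>0\}$. In this sense $\Gamma$ is a closed geodesic with holonomy $A$.

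We add a coordinate $s$ and work in $H=N_\R\times\R_{\ge0}$. All the above maps are extended so as to preserve $s$, and so is $-1\in GL(N)$. Put $p_0=(0,1,1)$; then $m(p_0)=1$ and $v,u,p_0$ is a basis of $N$. For a large integer $K_0$ put
\[
p=K_0v+p_0,\qquad q=K_0v-p_0,\qquad w=(K_0v,1)\in H .
\]
The \emph{star} consists of the four cones spanned by $v$, $w$, one of $u,u'$ and one of $p,q$. The \emph{block} consists of the two which contain $u$. As $K_0\to\infty$, they shrink to $S$ and to $\pos(u,v)$. Their images under $\pm\rho^i$ are also called stars and blocks, and the images of $w$ are the \emph{special vertices}. Every construction made near $S$ is understood to be made near all six arcs.

The triangle $\Gamma$ enters the block through $\pos(u,p,w)$ and leaves it through $\pos(u,q,w)$. We join the three blocks on $\Gamma$ by three rational polyhedral \emph{bridges}. Each bridge is a thin neighborhood in $H$ of the rest of a side, attached by pyramids over two such faces. It meets the stars only in these faces. On the half of a bridge next to the block, $m$ vanishes only on $\pos(u,w)$.

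Let $\cN$ be the union of the three blocks and the bridges. It is a neighborhood of $\Gamma$. For large $K_0$ and thin bridges, the six stars are disjoint, $\cN$ is disjoint from $-\cN$ and from the stars on $-\Gamma$, and $\dev$ embeds the universal covering of $\cN$. Let $\Omega_0$ be the image.

The matrix $\epsilon=2-R$ has determinant $-1$ and commutes with $A$. It preserves the sign of $x_0$ and reverses that of $x_1$. Put $y=(x_2,s)$, call $\{x_1=0<x_0\}$ the \emph{wall}, and define
\begin{align*}
\Omega_1&=\bigl(\Omega_0\cup\text{wall}\cup\epsilon\Omega_0\bigr)\setminus\{y=0\},\\
\Omega_2&=\bigl(\Omega_0\cup\text{wall}\cup\{x_1<0\}\bigr)\setminus\{y=0,\ x_0\ge0\}.
\end{align*}
The region $\Omega_i$ lies in the open set $O_i$, where
\[
O_0=\{x_0,x_1>0\},\qquad O_1=\{x_0>0\},\qquad O_2=\{x_0>0\}\cup\{x_1<0\}.
\]
From now on we fix $\nu\in\{1,2\}$. When $\nu=1$, we regard $\epsilon\Omega_0$ as the development of $-\cN$ by $x\mapsto\epsilon\dev(-x)$. Everything said about the side $x_1>0$ is then repeated on the side $x_1<0$.

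On $O_2$ put $a=\max(x_0,0)+|x_1|$ and $b=|y|+\max(-x_0,0)$. Since $\lambda_1>\lambda_0^2$, we have the following.
\begin{equation}\label{eq:expand}
\text{$A$ multiplies $\frac ab$ and $\frac a{1+b}$ by bounded factors which are at least $\lambda_0^3$.}
\end{equation}

\begin{lemm}\label{lemm:omega}
The wall, minus $\{y=0\}$, is interior to $\Omega_\nu$. So $\Omega_\nu$ is locally a rational polyhedron, whose frontier is that of $\Omega_0$ (and of $\epsilon\Omega_0$ if $\nu=1$). The group $\langle A\rangle$ acts properly on $\Omega_\nu$ with compact quotient.
\end{lemm}

\begin{proof}
For small $\delta$, the region $\Omega_0$ contains the set where $x_0\le x_1\le(\lambda_1/\lambda_0)^3x_0$ and $|y|\le\delta x_0$. Since $A$ decreases $|y|/x_0$, it contains the set where $0<x_1\le x_0$ and $|y|\le\delta x_0$. Every point of the wall has a translate with $|y|<\delta x_0$. This proves the first assertion.

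We have $a,b>0$ on $\Omega_\nu$, so the action is proper by \eqref{eq:expand}. On $\Omega_0$ the ratio $a/b$ tends to infinity with $x_1/x_0$. Hence the part of $\Omega_\nu$ where $a/b$ lies in a compact subinterval of $(0,\infty)$ is compact. For a suitable interval it meets every orbit.
\end{proof}

\section{Fans associated with the geodesic}\label{sec:fans}

Let $r=37$, $L=N\oplus\Z^r$ and $n=40$, and let $T$ be the compact torus belonging to $\Z^r$. We write points of $L_\R$ as $(x,\eta)$. In this section we construct nonsingular fans in $L_\R$ on whose toric varieties $T$ satisfies the GKM condition.

In each half of each bridge choose a cross-section $l=0$ disjoint from the block, where $l\in N_\R^*$ has coefficients linearly independent over $\Q$. For small $\kappa>0$, we call the part $|l|\le\kappa|x|$ of a slightly enlarged bridge a \emph{cut}. Let $C_\kappa$ be the union of the wall and all developed cuts. It is closed in $O_1$, and $\bigcap_\kappa C_\kappa$ contains no point of $N$.

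Fix $C$ so large that the $A$-translates of the interior of
\[
\mathcal D=\{|x_1|\le Cx_0,\ \ C^{-1}x_0\le|y|\le Cx_0\}
\]
cover $C_\kappa\cap\Omega_\nu$. Let $M$ be a constant, depending only on $C$ and the cross-sections, to be specified in Lemma~\ref{lemm:J}. Only finitely many points of $N\cap\mathcal D$ have $x_0<M$. We take $\kappa$ so small that none of them is in $C_\kappa$.

Choose rational simplicial cone decompositions of $H$ and of $\Omega_\nu/\langle A\rangle$ with the following properties. They agree along the frontier, the stars are not subdivided, $\pm\cN$ are subcomplexes, and:
\begin{enumerate}
\item[(T1)] a cone containing $w$ lies on one side of $\ker m$ and contains no other special vertex;
\item[(T2)] a cone of $\cN$ which meets a cut meets no block and no other cut, and $m$ does not vanish on it;
\item[(T3)] a cone of $\Omega_\nu$ which meets $C_\kappa$ has a translate in $\mathcal D$ on whose points of $N\setminus\{0\}$ we have $x_0\ge M$.
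\end{enumerate}
Such decompositions exist for the following reason. A finite rational fan can be completed without being subdivided \cite{EI}. Apply this near each star and near the frontier of each developed block, first inside $\ker m$ and $\{s=0\}$. This gives (T1). Outside small regular neighborhoods of these subcomplexes any subdivision is allowed, since it extends over the neighborhoods by joins. We may therefore complete the decompositions by cutting with hyperplanes, match them along the bridges, and make them fine near $C_\kappa$.

A ray in $\{s=0\}$ is called \emph{horizontal}, and is represented by its primitive vector. Any other ray is represented by its point with $s=1$, called a \emph{vertex}.

Next we split $w$ into an edge. Replace it by $w^+$ in the maximal cones where $m\ge0$ and by $w^-$ in those where $m\le0$. For each three-dimensional cone $\pos(w,e,e')\subset\ker m$, insert the simplex $\{w^-,w^+,e,e'\}$. For small $\delta$, putting $w^\pm=w\pm\delta p_0$ gives a triangulation again. Order all vertices, modulo the identifications by $A$ and $\dev$, so that each $w^+$ immediately follows its $w^-$.

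Divide $\{1,\dots,r\}$ into consecutive intervals $I_-,I_0,I_+$ of sizes $17,3,17$. Let $K$ be a large multiple of the denominators of the vertices. For an ordinary vertex $e=(x,1)$ put
\[
\phi_j(e)=Kx+(j,j^2,j^3)\in N\qquad(1\le j\le r).
\]
We do this for one representative and transport the result by the linear identifications. For the special vertices put
\[
\phi_j(w^\pm)=\theta^{-1}\bigl(KK_0v+ju+j^2v+a_j^\pm p_0\bigr),\qquad
\begin{array}{c|ccc}
 &I_-&I_0&I_+\\ \hline
a_j^+&1&1&0\\
a_j^-&0&-1&-1
\end{array}
\]
and transport these by $\dev$.

Consider a maximal simplex with horizontal rays $h_1,\dots,h_{4-d}$ and vertices $e_1<\dots<e_d$. Let $1=j_0\le j_1\le\dots\le j_d=r$ and choose signs $\varsigma_1,\dots,\varsigma_r$. With $\mathbf e_j$ the standard basis of $\Z^r$, take the cone generated by
\begin{equation}\label{eq:stair}
(h_i,0)\quad(1\le i\le 4-d),\qquad(\phi_j(e_i),\varsigma_j\mathbf e_j)\quad(1\le i\le d,\ j_{i-1}\le j\le j_i).
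\end{equation}
We regard subsets of $H$ as subsets of $L_\R$ through the map $(x,\eta)\mapsto(x,K\sum|\eta_j|)$.

\begin{lemm}\label{lemm:fan}
For large $K$, the cones \eqref{eq:stair} coming from $H$ form a complete fan $\Delta$. Those coming from $\Omega_0$ and $\Omega_\nu$ form $A$-invariant fans $\Delta_0$ and $\Delta_\nu$. Their supports are small perturbations of $\Omega_0$ and $\Omega_\nu$, and are related in the same way.
\end{lemm}

\begin{proof}
Extend the triangulations of $\Omega_0$ and $\Omega_\nu$ invariantly a little beyond their frontiers. If $w^\pm=w\pm\delta p_0$ and $\phi_j(x,1)$ is replaced by $Kx$, then \eqref{eq:stair} is the staircase triangulation of a product of simplices, and we obtain fans.

Up to a sign depending only on the combinatorics, the determinant of \eqref{eq:stair} is that of the $h_i$ and the differences $\phi_{j_i}(e_{i+1})-\phi_{j_i}(e_i)$. Such a difference is $K(e_{i+1}-e_i)+O(1)$, except for the pair $w^-,w^+$. For that pair it is a fixed vector on which $m>0$, and the other two vectors span $\ker m$ in the limit $K\to\infty$.

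Hence every determinant has the same sign as in the unperturbed case. So the piecewise linear map defined by \eqref{eq:stair} is open. It is uniformly close to the unperturbed map modulo $A$, so it has degree one over the regions in question and is injective there. The relation between the supports persists because the frontiers are perturbed in the same way.
\end{proof}

We take $K$ so large that (T2) persists and that (T3) holds for all non-zero points of $L$. The latter is possible because horizontal faces have not moved, while $x_0$ is of order at least $K$ at the other lattice points of these cones.

We now make the fans nonsingular in two steps. First subdivide at
\[
c_j=(KK_0v+ju+j^2v,\pm\mathbf e_j)\qquad(j\in I_0).
\]
In $\Delta_0$ and $\Delta_\nu$, the corresponding point is the midpoint of the edge joining the generators for $w^-$ and $w^+$. In $\Delta$ it is half the sum of these two generators and $v$. Since $|\det(v,u,x)|=|\det(v,u',x)|=|m(x)|$, all cones of $\Delta$ containing $v$ are now nonsingular. The cones of $\Delta_0$ over the block arise from those containing $u$ and $v$ by applying $\theta$ to the generators, and they are nonsingular too.

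Second, apply the usual resolution \cite{KKMS} to $\Delta$ and $\Delta_\nu/\langle A\rangle$ simultaneously, and let $\Delta_0$ inherit it from $\Delta$. This resolution repeatedly subdivides a singular cone at a lattice point whose coordinates with respect to the generators lie in $[0,1)$. It does not touch nonsingular cones. We keep the names of the fans.

\begin{lemm}\label{lemm:gkm}
\begin{enumerate}
\item At the fixed point of any maximal cone of $\Delta$, $\Delta_0$ or $\Delta_\nu$, the weights of $T$ are non-zero and pairwise independent.
\item On the generators of a maximal cone of $\Delta$ containing $v$, either $m$ does not take both signs, or it takes exactly three non-zero values. These values are $\pm1$, and they occur at generators with indices in $I_0$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The linear relations among the weights are given by the values of the forms $\mu\in N_\R^*$ on the generators. So we must show that each $\mu\ne0$ is non-zero on at least three generators.

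Call an index $j$ in \eqref{eq:stair} \emph{simple} if it is not one of $j_1,\dots,j_{d-1}$. Then exactly one generator has $\eta_j\ne0$, and $\varsigma_j\eta_j$ is an integral form equal to $1$ on it. All our subdivision points have coordinates in $[0,1)$, so their coordinate along this generator is zero. Hence it remains a generator, and the only one with $\eta_j\neq0$, in every maximal cone of the subdivision. It suffices to find two simple indices at whose generators $\mu\ne0$, because the remaining generators span a subspace containing $N$.

On each of $I_\pm$, the function $\mu(\phi_j(e))$ is a polynomial in $j$ of degree at most three. It is non-zero, except when $\mu\in\R m$ and either $e=w^-$ on $I_-$ or $e=w^+$ on $I_+$. There are at most four vertices and at most three non-simple indices. So, unless the exception occurs in $I_\pm$, that interval contains at least $17-12-3=2$ indices as required.

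If the exception occurs in both intervals, then only $w^-$ and $w^+$ occur on $I_0$, since they are consecutive. Two indices of $I_0$ are then simple, and $m=\pm1$ at their generators.

(2) If the cone involves only one of $w^\pm$, then $m$ does not take both signs. Otherwise $w^-$ occurs for $j\le j_1$ and $w^+$ for $j\ge j_1$, and the claim is read off from the table. When $j_1\in I_0$, one of the two generators with index $j_1$ has been replaced by $c_{j_1}$, where $m=0$.
\end{proof}

\section{Gluing along the wall}\label{sec:glue}

Let $\mathbb T=L\otimes\C^*$ and $\Log=-\log|\cdot|\colon\mathbb T\to L_\R$. We view $x_0$, $x_1$ and $y$ as functions on $\mathbb T$ through $\Log$, and $v$ as a one-parameter subgroup. In the toric variety of $\Delta$, let $Z$ be the closure of $\{z^m=-1\}$ inside the divisor of $v$. Let $Y$ be the blow-up along $Z$ and its five counterparts, which are disjoint.

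\begin{lemm}\label{lemm:Y}
$Y$ is a smooth complete rational variety and a complex GKM manifold for $T$. Take the cones of $\Delta$ containing $v$ and apply $\theta$ to their generators. The map $\psi(z)=z\cdot v(1+z^m)$ extends to an open embedding of the resulting toric variety into $Y$.
\end{lemm}

\begin{proof}
On the chart of a maximal cone containing $v$, let $z_0$ be the coordinate dual to $v$ and write $z^m=z^{m_+}/z^{m_-}$ in lowest terms. Then $Z=\{z_0=f=0\}$ with $f=z^{m_+}+z^{m_-}$. By Lemma~\ref{lemm:gkm}(2), either $f$ is $1$ plus a monomial, or $f=z_1z_2+z_3$. So $Z$ is smooth.

The fixed point lies on $Z$ only in the second case. Then $f$ and $z_3$ have the same weight, and the two new fixed points have the weights of the toric blow-up along $z_0=z_3=0$. In its two cones, $m$ is still non-zero on at least three generators. For $\mu\notin\R m$, the proof of Lemma~\ref{lemm:gkm}(1) gives two simple indices in $I_-$, and these are unaffected. So $Y$ is GKM.

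One chart of the blow-up has coordinates $z_0/f,z_1,\dots,z_{n-1}$. Their pull-backs by $\psi$ are $z_0z^{-m_-},z_1,\dots,z_{n-1}$. This is the basis dual to the images of the generators under $\theta$.
\end{proof}

For $i\in\{0,\nu\}$, consider the open subset of the toric manifold of $\Delta_i$ which consists of the toric boundary and $\Log^{-1}(O_i)$. The function $x_1/x_0$ for $i=0$, or $a/(1+b)$ for $i=\nu$, is locally bounded away from $0$ and $\infty$ on it. Hence $\langle A\rangle$ acts freely and properly. Let $V_i$ be the quotient, a complex manifold with an action of $T$.

Let $E_i\subset V_i$ be the union of the orbits whose cones are not in the frontier of the support. It is a compact analytic set. The space $V_0\setminus E_0$ is an open subset of $V_\nu$. Let $F$ be its complement, with the second side also removed if $\nu=1$. Thus
\[
F=E_1\cup\{x_1=0\}\quad(\nu=1),\qquad F=E_2\cup\{x_1\le0\}\quad(\nu=2),
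\]
where the second terms are subsets of the torus part.

\begin{lemm}\label{lemm:ends}
As $U$ runs through small compact neighborhoods of $E_0$ in $V_0$, the sets $F\cup(U\setminus E_0)$ form a basis of compact neighborhoods of $F$ in $V_\nu$.
\end{lemm}

\begin{proof}
There is $\beta>1$ such that $x_0^\beta x_1^{1-\beta}$ is $A$-invariant. Let $P$ be the closure in $V_0$ of the set of torus points with $\Log z\in|\Delta_0|$ and $x_0^\beta x_1^{1-\beta}\ge1$. It is a compact neighborhood of $E_0$. The closed set $P'=F\cup(P\setminus E_0)$ is a neighborhood of $F$. Indeed, near $F$ the points with $x_1>0$ satisfy both conditions, by Lemma~\ref{lemm:omega} and because $\beta>1$.

By \eqref{eq:expand}, every torus point of $P'$ has a lift with $a/(1+b)$ in a fixed compact subinterval of $[1,\infty)$. For such lifts $x_1/x_0$ is bounded on the side $x_1>0$. So their logarithms lie in a compact subset of $O_\nu$ or in finitely many cones of $\Delta_\nu$. Hence $P'$ is compact. The lemma follows, since $P'\setminus F=P\setminus E_0$.
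\end{proof}

\begin{lemm}\label{lemm:Phi}
There is a $T$-equivariant homeomorphism $\Phi$ from a neighborhood $U$ of $E_0$ in $V_0$ onto a neighborhood of a proper algebraic subset $\Sigma\subset Y$, with $\Phi(E_0)=\Sigma$. It is a diffeomorphism on the torus part and is holomorphic away from the cuts.
\end{lemm}

\begin{proof}
Over the block, take $\Phi=\psi$. Over a bridge, use the linear map $\dev$ to identify $V_0$ with part of the toric variety of $\Delta$. On the half next to the block, $\psi$ then becomes $z\mapsto z\cdot v(1+z^{\pm m})$, with the sign for which $\pm m\ge0$ there. The function $z^{\pm m}$ vanishes on this part of $E_0$. Let $\chi$ be a smooth function of $x$, homogeneous of degree zero, equal to $1$ on the block's side of the cut and to $0$ on the other side. Put
\begin{equation}\label{eq:Phi}
\Phi(z)=z\cdot v\bigl((1+z^{\pm m})^{\chi}\bigr).
\end{equation}

Near an orbit whose cone misses the cuts, $\chi$ is constant and $\Phi$ is a local biholomorphism. Near an orbit whose cone meets a cut, $\Phi$ is continuous and fixes the toric boundary pointwise, by (T2). In logarithmic coordinates it is $C^1$-close to the identity there, so it is locally injective, and it is open by invariance of domain.

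Finally, $\Phi$ followed by the blow-down maps the orbits in $E_0$ isomorphically onto distinct orbits of the toric variety. So $\Phi$ is injective on the compact set $E_0$, and hence near it.
\end{proof}

Let $J_0$ be the toric complex structure of $V_\nu$. On $F\cup(U\setminus E_0)$, let $J$ be the pull-back by $\Phi$ of the complex structure of $Y$ on the torus part of $U$, and let $J=J_0$ elsewhere.

\begin{lemm}\label{lemm:J}
If $M$ is large enough, then $J$ is of class $C^2$ near $F$.
\end{lemm}

\begin{proof}
We have $J=J_0$ except over the cuts. So we need only consider a point $z^*\in F$ which lies on the wall in the torus part, or in an orbit whose cone meets $C_\kappa$. Let $z_1,\dots,z_d$ be the toric coordinates vanishing at $z^*$, possibly with $d=0$. By (T3), we can lift $z^*$ so that near it
\[
|x_1|\le 2Cx_0,\qquad x_0\ge1,\qquad x_0\ge-M\log|z_1\cdots z_d|-O(1).
\]

Fix the cuts belonging to one period of $\Omega_0$. On them $x_1/x_0$ lies in a compact subinterval of $(0,\infty)$ and $|m|\ge c_1x_0$, with $c_1>0$ independent of $\kappa$. By \eqref{eq:Phi}, the tensor $J-J_0$ and its first two derivatives in logarithmic coordinates are $O(e^{-c_1x_0})$ there.

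If $J\ne J_0$ at a point near $z^*$, then some $A^j$ carries this point into one of these cuts. Here $j\ge-j_*$, with $j_*$ depending only on $C$ and the cross-sections. The map $A^j$ multiplies $x_0$ by $\lambda_0^{3j}$, and changes the size of the tensor and its derivatives by at most $C_1^{|j|}$ for a constant $C_1$. So at our point these are
\[
O\bigl(C_1^{|j|}\exp(-c_1\lambda_0^{3j}x_0)\bigr)=O\bigl(2^{-j}e^{-c_2x_0}\bigr),\qquad c_2=\tfrac12c_1\lambda_0^{-3j_*}.
\]
In the toric coordinates, they are therefore $O(2^{-j}|z_1\cdots z_d|^{c_2M-3})$. Take $M>3/c_2$. This bound tends to zero at the toric boundary. It also tends to zero at the wall, where $j\to\infty$. Hence $J$ is $C^2$.
\end{proof}

The Nijenhuis tensor of $J$ vanishes on a dense set, and so everywhere. A $C^2$ almost complex structure with vanishing Nijenhuis tensor has holomorphic coordinates \cite{NW}. After shrinking $U$, we thus obtain a complex manifold $F\cup(U\setminus E_0)$ on which $T$ acts holomorphically. The homeomorphism $\Phi^{-1}$ is holomorphic off a hypersurface, so $\Phi$ is biholomorphic on $U\setminus E_0$.

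By Lemma~\ref{lemm:ends}, we can now remove $\Sigma$ from $Y$ and insert $F$ in its place. When $\nu=1$, we remove the set $\Sigma$ belonging to $\cN$ from one copy of $Y$ and the set belonging to $-\cN$ from another, and insert $F$ between them. In both cases the result is a compact connected complex manifold with an effective holomorphic action of $T$. We have $J=J_0$ at the fixed points in $F$. By Lemmas~\ref{lemm:gkm} and~\ref{lemm:Y}, the manifold is GKM of complexity three.

\section{Proofs of Theorems~\ref{theo:flex} and~\ref{theo:main}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{theo:flex}]
For $k\ge2$, take $\nu=1$ and join $k$ copies of $Y$ in a row by $k-1$ copies of $F$. For $k=1$, take $\nu=2$. Call the result $X$.

A toric fixed point is a source exactly when its cone contains $(0,\xi)$. No cone of $\Delta_0$ or $\Delta_\nu$ does, so the surgery neither removes nor creates sources. Since $\Todd(Y)=1$, we get $\Todd(X)=k$ from \eqref{eq:todd}.

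If $k\ge2$, then $X$ is not Moishezon by Lemma~\ref{lemm:moish}. If $k=1$, then the open set $\{x_1<0\}\subset F$ is $G$-invariant and contains no source. So the basin of the source is not dense, and the same lemma applies.

The complement in $Y$ of the removed sets contains a Zariski open $\C^n$, so it is simply connected. Removing the copies of $E_\nu$ from $X$ leaves such complements, joined in a row along connected real hypersurfaces if $\nu=1$. If $\nu=2$, it leaves one of them together with $F\setminus E_2$. Each orbit of the flow $A^t$ in $\{x_1\le0\}\cap O_2$ meets $x_0^2+x_1^2=1$ once. The angle there gives a homeomorphism
\begin{equation}\label{eq:collar}
F\setminus E_2\cong[0,\pi)\times\{x_1=0\},
\end{equation}
so this part is a collar. In both cases van Kampen's theorem shows that the complement of the copies of $E_\nu$ is simply connected. Hence so is $X$.

It remains to show that $H^{\mathrm{odd}}(X)=0$ when $\nu=2$. The map $z\mapsto z^2/|z|$ of $\mathbb T$ induces continuous self-maps of $V_0$ and $V_2$. They have degree $2^n$ and preserve $\Log$ and the orbits. Say that a cohomology class has \emph{type} $h$ if it is in the generalized eigenspace for $2^h$.

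For an orbit $(\C^*)^d$, the group $H_c^{d+h}$ has type $h\le d$. So $H^j(E_0)$ and $H^j(E_2)$ have types at most $j/2$. By \eqref{eq:collar}, we have $H_c^*(F\setminus E_2)=0$, so $H^*(F)=H^*(E_2)$.

Put $\Lambda^j=\varinjlim_UH^j(U\setminus E_0)$. For $Q=E_0$ and for $Q=F$, Lemma~\ref{lemm:ends} and duality give an exact sequence
\[
H^{2n-j}(Q)^*\to H^j(Q)\to\Lambda^j\to H^{2n-j-1}(Q)^*.
\]
Duality replaces type $h$ by $n-h$. So the first term has types at least $j/2$, and the last has types at least $(j+1)/2$. Consequently, for both choices of $Q$, the image of $H^j(Q)$ is the part of $\Lambda^j$ of types at most $j/2$, and the map is injective for odd $j$.

Compare the Mayer--Vietoris sequences of $Y$ and $X$, which involve the maps
\[
H^j(Y\setminus\Sigma)\oplus H^j(Q)\to\Lambda^j
\]
for $Q=E_0$ and $Q=F$ respectively. The two maps have the same cokernel for every $j$, and isomorphic kernels for odd $j$. So $X$ and $Y$ have the same odd Betti numbers. Those of $Y$ vanish, because $Y$ is a smooth complete variety with a torus action having finitely many fixed points \cite{BB}.
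\end{proof}

Todd genus zero is obtained from a family of complex $2$-tori over $\C P^1$. Families of this kind, with different monodromy, also underlie the recent complex structures on $S^6$; see \cite{Eng}.

\begin{lemm}\label{lemm:zero}
There is a complex GKM manifold of complexity one with Todd genus zero.
\end{lemm}

\begin{proof}
Let $f=3t$ and $g=3(1-t)$ on $B=\C P^1\setminus\{0,1,\infty\}$. Let $\Z^2$ act on $B\times(\C^*)^2$ through multiplication by $(f,g)$ and $(g^{-1},f)$. Since $f+g=3$, the determinant $(\log|f|)^2+(\log|g|)^2$ never vanishes. So the quotient is a family of compact tori.

At each puncture, the orders of the four entries form a nonsingular matrix. We fill in the fiber by Mumford's construction \cite{Mum}. Take the toric threefold of the cone over the triangulation of $\R^2$ by the lines $x\in\Z$, $y\in\Z$ and $x+y\in\Z$, with $t$ now a local parameter. Over a small disc, $\Z^2$ translates $\log|z|/\log|t|$ by a lattice close to the one given by that matrix. So it acts freely and properly, and the quotient is proper over the disc.

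We obtain a compact threefold with an action of $T^2$. It has fixed points, and the weights at each are $\alpha,\beta,-\alpha-\beta$ for a basis $\alpha,\beta$. Thus it is GKM and has no source.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
The Todd genus is non-negative by \eqref{eq:todd}, and at most one for $c\le2$ by Theorem~\ref{theo:rigid}. For $c=0$ the weights at a fixed point form a basis, so this point is a source for a suitable $\xi$, and the Todd genus is one.

Conversely, a product of complex GKM manifolds is GKM, and the GKM condition survives restriction to a generic subtorus of rank at least two. Multiplying by a projective space and restricting, we can therefore increase the complexity at will without changing the Todd genus. Starting from $\C P^2$, from Lemma~\ref{lemm:zero} and from Theorem~\ref{theo:flex}, we obtain all the stated values.
\end{proof}

\begin{thebibliography}{KKMS}
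\bibitem[BB]{BB} A.~Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973), 480--497.
\bibitem[BP]{BP} V.~M.~Buchstaber and T.~E.~Panov, \emph{Torus actions and their applications in topology and combinatorics}, Univ. Lecture Ser. 24, Amer. Math. Soc., 2002.
\bibitem[Eng]{Eng} P.~Engel, \emph{Complex structures on $S^6$}, arXiv:2609.38442.
\bibitem[EI]{EI} G.~Ewald and M.-N.~Ishida, \emph{Completion of real fans and Zariski--Riemann spaces}, Tohoku Math. J. 58 (2006), 189--218.
\bibitem[FF]{FF} G.~Fischer and O.~Forster, \emph{Ein Endlichkeitssatz f\"ur Hyperfl\"achen auf kompakten komplexen R\"aumen}, J. Reine Angew. Math. 306 (1979), 88--93.
\bibitem[GHK]{GHK} M.~Gross, P.~Hacking and S.~Keel, \emph{Birational geometry of cluster algebras}, Algebr. Geom. 2 (2015), 137--175.
\bibitem[GZ]{GZ} V.~Guillemin and C.~Zara, \emph{1-skeleta, Betti numbers, and equivariant cohomology}, Duke Math. J. 107 (2001), 283--349.
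\bibitem[Ish]{Ish} H.~Ishida, \emph{Complex manifolds with maximal torus actions}, J. Reine Angew. Math. 751 (2019), 121--184.
\bibitem[IK]{IK} H.~Ishida and Y.~Karshon, \emph{Completely integrable torus actions on complex manifolds with fixed points}, Math. Res. Lett. 19 (2012), 1283--1295.
\bibitem[IM]{IM} H.~Ishida and M.~Masuda, \emph{Todd genera of complex torus manifolds}, Algebr. Geom. Topol. 12 (2012), 1777--1788.
\bibitem[KKMS]{KKMS} G.~Kempf, F.~Knudsen, D.~Mumford and B.~Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.
\bibitem[KU]{KU} T.~Koike and T.~Uehara, \emph{A gluing construction of K3 surfaces}, arXiv:1903.01444.
\bibitem[Kos]{Kos} C.~Kosniowski, \emph{Applications of the holomorphic Lefschetz formula}, Bull. London Math. Soc. 2 (1970), 43--48.
\bibitem[Mas]{Mas} M.~Masuda, \emph{Unitary toric manifolds, multi-fans and equivariant index}, Tohoku Math. J. 51 (1999), 237--265.
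\bibitem[MV]{MV} L.~Meersseman and A.~Verjovsky, \emph{A smooth foliation of the 5-sphere by complex surfaces}, Ann. of Math. 156 (2002), 915--930; correction, ibid. 174 (2011).
\bibitem[Mum]{Mum} D.~Mumford, \emph{An analytic construction of degenerating abelian varieties over complete rings}, Compositio Math. 24 (1972), 239--272.
\bibitem[NW]{NW} A.~Nijenhuis and W.~B.~Woolf, \emph{Some integration problems in almost-complex and complex manifolds}, Ann. of Math. 77 (1963), 424--489.
\bibitem[Tsu]{Tsu} H.~Tsuchihashi, \emph{Higher dimensional analogues of periodic continued fractions and cusp singularities}, Tohoku Math. J. 35 (1983), 607--639.
\bibitem[Uen]{Uen} K.~Ueno, \emph{Classification theory of algebraic varieties and compact complex spaces}, Lecture Notes in Math. 439, Springer, 1975.
\end{thebibliography}

\end{document}
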